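\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\W}{\mathrm{W}}

\title{Factoring polynomials modulo a fixed power of a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The factoring problem}
Let $p$ be a prime. A nonconstant monic polynomial over $\Z/p^k$ is \textbf{irreducible} if it is not a product of two nonconstant monic polynomials. For $k\geq2$, factorizations into irreducibles are not unique, and there may be exponentially many. Hensel's lemma separates the factors that are coprime modulo $p$, but it does not help with a polynomial such as $f\equiv x^d \pmod p$.

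Dwivedi, Mittal and Saxena \cite{DMS} studied the following problem and left it open for all $k\geq5$.

\begin{problem}\label{problem}
Fix $k$. Given a prime $p$ and a monic $f\in(\Z/p^k)[x]$, find a nontrivial factor of $f$, or report that $f$ is irreducible, in randomized time polynomial in $\deg f$ and $\log p$.
\end{problem}

Every polynomial not divisible by $p$ is a unit times a monic one, so the problem covers these polynomials as well.

\subsection{Known cases of the problem}
\begin{enumerate}
\item When $k$ exceeds the valuation of the discriminant, von zur Gathen and Hartlieb \cite{GH} reduce the problem to $p$-adic factorization, which takes randomized polynomial time \cite{CG}.
\item S\u{a}l\u{a}gean \cite{Sal} treats $k=2$. Sircana \cite{Sir} asked about $k=3$, and \cite{DMS} solves $k\leq4$.
\item For fixed $k$, Chakrabarti, Dwivedi and Saxena \cite{CDS} find factors of bounded degree.
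\end{enumerate}
We solve Problem \ref{problem} for every $k$.

\subsection{Congruences over power series rings}
In \cite{DMS}, factoring is turned into an equation in a few unknowns over a truncated power series ring, and the authors suggest that a solver for several unknowns would handle every $k$. Polynomial time solvers are known in two situations.
\begin{enumerate}
\item There is one unknown, and the precision is arbitrary \cite{RR,BLQ}.
\item The number of unknowns and the precision are both bounded \cite{HW,CDS}.
\end{enumerate}
For factoring we need several unknowns and a precision that grows with $\deg f$. A search digit by digit then meets exponentially many partial solutions.

\subsection{Methods of this paper}
We slice an unknown factor into layers along the filtration by powers of $p$. For $p\leq k$ this gives a system of congruences modulo $t^N$ over $\F_q[t]$ in a bounded number of unknowns.

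To solve the system, we look for polynomials $g_1,\dots,g_n$ such that every point of some large ball is the value of $g$ at a solution. At the start $g=x$, and the ball has radius $|t|^N$. One round halves this exponent. The round adjoins Jacobian determinants and their images under the Cartier operator, divided by suitable powers of $t$. These powers only need to be guessed approximately, so a round has a constant number of branches and multiplies degrees by a constant. After $O(\log N)$ rounds, both the number of branches and the degrees are still polynomial.

Measuring progress by the valuation of a Jacobian is modelled on N\'eron's smoothening process \cite{BLR}. The fact that the Cartier operator preserves spaces of bounded degree is the mechanism of \cite{Chr} and \cite{BMS}. Our passage to characteristic $p$ is a variant of the Greenberg transform \cite{Gre}. The primes $p>k$ are easier, and we treat them with the Newton polygons of Mac Lane and Montes.

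\subsection{Results of this paper}
Polynomials are given by their full lists of coefficients. Every factor or solution that our algorithms return is checked, so the only possible error is to miss one. Repetition makes the probability of this exponentially small.

\subsubsection{Factoring modulo $p^k$}
\begin{theorem}\label{thmA}
Fix $k$. There is a randomized algorithm which, given a prime $p$ and a nonconstant monic $f\in(\Z/p^k)[x]$, runs in time polynomial in $\deg f$ and $\log p$ and writes $f$ as a product of monic polynomials. With probability at least $1/2$, all of them are irreducible.
\end{theorem}

\subsubsection{Divisors of given degree over a fixed finite ring}
\begin{theorem}\label{thmB}
Fix a finite commutative ring $A$. There is a randomized polynomial time algorithm which, given a monic $f\in A[x]$ and an integer $j$, finds with probability at least $1/2$ a monic divisor of $f$ of degree $j$, if there is one.
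\end{theorem}

\subsubsection{Congruences in a fixed number of unknowns}
\begin{theorem}\label{thmC}
Fix $p$ and $n$, and let $q$ be any power of $p$. There is a randomized algorithm which, given $N$ and polynomials $F_1,\dots,F_m$ of degree at most $d$ in $n$ variables over $\F_q[t]/(t^N)$, finds with probability at least $1/2$ a common zero, if there is one. It runs in time polynomial in $N$, $m$, $d$ and $\log q$.
\end{theorem}

The exponents in these running times are large and depend on the fixed data. We make no claim when $k$ is part of the input.

\section{The Cartier operator}\label{secCartier}

In Sections \ref{secCartier} to \ref{secSolve} we fix $p$ and $n\geq1$, and a \textbf{constant} is a number depending only on them. Write
\[
\F=\F_q,\qquad O=\F[\![t]\!],\qquad K=\F(\!(t)\!),\qquad \mathcal P=\F[t^{\pm1},x_1,\dots,x_n].
\]
Let $v$ be the valuation of $K$ and let $E$ be the fraction field of $\mathcal P$. Put $\tau=(p-1,\dots,p-1)\in\Z^n$ and $r=n(p-1)$.

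For $g=(g_1,\dots,g_n)$ in $\mathcal P$, let $J(g)=\det(\partial g_i/\partial x_j)$. Suppose that $J=J(g)\neq0$. Then $t,g_1,\dots,g_n$ is a $p$-basis of $E$, that is, every $h\in E$ has a unique expansion
\[
h=\sum_{0\leq j,\beta_1,\dots,\beta_n<p}t^jg^\beta h_{j\beta}^{\,p},\qquad h_{j\beta}\in E.
\]
Put $\Car_g(h)=h_{p-1,\tau}$ and $\Car=\Car_x$. The Cartier operator on forms of top degree does not depend on the coordinates \cite[Section 1.3]{BK}. As $dt\wedge dg_1\wedge\dots\wedge dg_n=J\,dt\wedge dx_1\wedge\dots\wedge dx_n$, this says
\begin{equation}\label{change}
\Car(hJ)=J\,\Car_g(h).
\end{equation}
Since $h_{j\beta}=\Car_g(t^{p-1-j}g^{\tau-\beta}h)$, we obtain for every $\omega\in E$
\begin{equation}\label{expand}
\frac{\omega}{J}=\sum_{j,\beta}t^jg^\beta\left(\frac{\Car(t^{p-1-j}g^{\tau-\beta}\omega)}{J}\right)^p.
\end{equation}
Let $\partial_i$ be the derivation of $E$ which sends $g_i$ to $1$ and kills $t$ and the other $g_j$. By Cramer's rule,
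\begin{equation}\label{cramer}
\partial_ih=J(g_1,\dots,g_{i-1},h,g_{i+1},\dots,g_n)/J.
\end{equation}

\begin{lemma}\label{lemroot}
Suppose that a field containing $E$ has a valuation $w$ with integer values and a derivation $\partial_t$ such that $\partial_tt=1$ and $w(\partial_th)\geq w(h)-1$ for all $h$. Then, for every $g$ with $J(g)\neq0$ and every $h\in E$,
\[
w(\Car_gh)\geq\lfloor w(\partial^\tau h)/p\rfloor .
\]
\end{lemma}

\begin{proof}
We have $\partial^\tau h=(-1)^n\sum_jt^jh_{j\tau}^p$. Applying $\partial_t^{p-1}$ gives $(-1)^{n+1}\Car_g(h)^p$. Hence $p\,w(\Car_gh)\geq w(\partial^\tau h)-(p-1)$, and the lemma follows because the values of $w$ are integers.
\end{proof}

\section{Spaces and towers}

Lift the coefficients of the $F_j$ in Theorem \ref{thmC} to polynomials of degree less than $N$ in $t$. A \textbf{solution} is a point $P\in O^n$ with $F_j(P)\equiv0\pmod{t^N}$ for all $j$.

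\begin{definition}
A \textbf{space} is a finite dimensional $\F$-subspace $V\subset\mathcal P$ containing
\[
V^{\mathrm{in}}=\langle1,\ x_1,\dots,x_n,\ t^{-N}F_1,\dots,t^{-N}F_m\rangle .
\]
Each space is stored with a basis, and the basis of $V^{\mathrm{in}}$ includes the $x_i$. A subset of $\mathcal P$ has \textbf{size} at most $D$ if its elements have degree at most $D$ in $x$ and involve only powers $t^j$ with $|j|\leq D$.
\end{definition}

A product of subspaces means the span of the products of their elements.

\begin{definition}
For a space $V$, let $B(V)$ be the span of all $J(g)$ with $g_1,\dots,g_n\in V$. Define
\[
\Omega_0(V)=V\cdot B(V),\qquad
\Omega_{s+1}(V)=\Omega_s(V)+\sum_{j=0}^{p-1}\Car\bigl(t^jV^r\,\Omega_s(V)\bigr),
\]
and let $\Omega(V)=\Omega_\infty(V)$ be the union of the $\Omega_s(V)$.
\end{definition}

\begin{lemma}\label{lemsize}
If $V$ has size at most $D$, then $\Omega(V)$ has size at most $(n+1)D$. Consequently $B(V)$ and all the $\Omega_s(V)$ can be computed in time polynomial in $D$ and $\log q$.
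\end{lemma}

\begin{proof}
The bound holds for $\Omega_0(V)$. If it holds for $\Omega_s(V)$, then $V^r\Omega_s(V)$ has size at most $(np+1)D$. The operator $\Car$ either kills a monomial or replaces each of its exponents $\alpha$ by $(\alpha-p+1)/p$. So the new elements have size at most $((np+1)D+p-1)/p\leq(n+1)D$. The chain therefore lies in a vector space of polynomial dimension, and it is stationary as soon as two consecutive terms agree.
\end{proof}

\begin{definition}
A \textbf{tower} over $V$ is a chain of spaces $V=V_0\subset V_1\subset\cdots$ of the form
\[
V_{i+1}=V_i+t^{-b_i}B(V_i)+t^{-c_i}\Omega_{s_i}(V_i),
\qquad b_i,c_i\in\Z,\quad 0\leq s_i\leq\infty .
\]
\end{definition}

\section{Charts and their valuations}

\subsection{Charts}
\begin{definition}
A \textbf{chart} for a space $V$ is a pair $(P,g)$, where $g_1,\dots,g_n$ belong to the stored basis of $V$, and $P\in O^n$ satisfies $J(g)(P)\neq0$ and $h(P)\in O$ for all $h\in V$. Its \textbf{level} is $v(J(g)(P))$.

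Let $\phi\in K[\![u_1,\dots,u_n]\!]^n$ be the unique series with $\phi(0)=P$ and $g(\phi(u))=g(P)+u$. The chart has \textbf{width} at most $e$ if
\[
h(\phi(t^eu))\in O[\![u]\!]\qquad\text{for all }h\in V.
\]
\end{definition}

The algorithm computes only spaces. Charts are used to prove that one of these spaces leads to a solution.

Let $(P,g)$ be a chart for $V$ and put $J=J(g)$. The vector space $\Omega(V)/J$ contains $V$. By iterating \eqref{expand}, for every power $Q$ of $p$ and every $h\in\Omega(V)/J$ we can write
\begin{equation}\label{expandQ}
h=\sum_{0\leq j,\beta_1,\dots,\beta_n<Q}t^jg^\beta h_{j\beta}^{\,Q},\qquad h_{j\beta}\in\Omega(V)/J.
\end{equation}

\begin{lemma}\label{lemtaylor}
Let $\nu\geq0$ be an integer such that $v(h(P))\geq-\nu$ for all $h\in\Omega(V)/J$. Then the chart has width at most $p\nu$. If $\nu=0$, then $h\circ\phi\in O[\![u]\!]$ for all $h\in\Omega(V)/J$.
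\end{lemma}

\begin{proof}
Given a multi-index $\alpha\neq0$, choose $Q$ with $|\alpha|<Q\leq p|\alpha|$. Substituting $\phi$ in \eqref{expandQ} gives
\[
h\circ\phi\equiv\sum t^j(g(P)+u)^\beta\,h_{j\beta}(P)^Q \pmod{u_1^Q,\dots,u_n^Q}.
\]
So the coefficient of $u^\alpha$ has valuation at least $-Q\nu\geq-p\nu|\alpha|$. In both assertions the constant term $h(P)$ is integral by assumption.
\end{proof}

We call the chart \textbf{integral} if the hypothesis of Lemma \ref{lemtaylor} holds with $\nu=0$.

\subsection{Two valuations}
For the rest of this section, fix a chart $(P,g)$ for $V$ of level $a$ and width at most $e$, where $e\geq1$. Put $J=J(g)$.

For $\rho\in\{e,2e\}$, the substitution $h\mapsto h(\phi(t^\rho u))$ embeds $\mathcal P$ in $O[\![u]\!][1/t]$. Let $w_\rho$ be the valuation of $E$ induced by the $t$-adic valuation of this ring, and put $w=w_{2e}$. The valuation of a subspace means the least valuation of its elements. Thus $w(V)\geq w_e(V)\geq0$. Lemma \ref{lemroot} applies to $w_\rho$, with $\partial_t$ the derivative at fixed $u$.

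\begin{lemma}\label{lemfloor}
We have $w_\rho(J)=a$. If $U$ is a space with $w_\rho(U)\geq-M$, where $M\geq0$ is an integer, then
\[
w_\rho(\Omega(U))\geq a-n\rho-(n+1)M.
\]
\end{lemma}

\begin{proof}
By the chain rule, $J(\phi(t^\rho u))$ times the Jacobian of $\phi(t^\rho u)$ equals $t^{n\rho}$. Since $t$ is prime in $O[\![u]\!]$, the first factor is a power of $t$ times a unit. Setting $u=0$ shows that this power is $t^a$.

Under the substitution, $\partial_i$ becomes $t^{-\rho}\partial/\partial u_i$, so it lowers $w_\rho$ by at most $\rho$. The identity $J(h_1,\dots,h_n)=J\det(\partial_jh_i)$ now gives the bound for $\Omega_0(U)$. Assume the bound for $\Omega_s(U)$, and let $\omega\in t^jU^r\Omega_s(U)$. Since $n+r=np$,
\[
w_\rho(\partial^\tau(\omega/J))\geq-np\rho-(np+1)M\geq-p\bigl(n\rho+(n+1)M\bigr).
\]
The bound for $\Car(\omega)$ follows from \eqref{change} and Lemma \ref{lemroot}.
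\end{proof}

\subsection{Admissible towers}
A tower over $V$ is \textbf{admissible} if $b_i\leq w(B(V_i))$ and $c_i\leq w(\Omega_{s_i}(V_i))$ for all $i$. In that case $w(V_i)\geq0$ for all $i$. Put $a_i=w(B(V_i))$. These numbers do not increase with $i$. As $J\in B(V_i)\subset\Omega_0(V_i)$, Lemma \ref{lemfloor} gives
\begin{equation}\label{range}
a-2ne\leq w(\Omega(V_i))\leq a_i\leq a,\qquad b_i,c_i\leq a.
\end{equation}
Jacobians are multilinear, so for each $i$ there is a tuple $g'$ of basis elements of $V_i$ with $w(J(g'))=a_i$. In the next two lemmas we fix an admissible tower, an index $i$ and such a tuple, and we write $J'=J(g')$.

\begin{lemma}\label{lempoint}
There is a chart $(P',g')$ for $V_i$ such that
\[
v(J'(P'))\leq a_i+\kappa_i\qquad\text{and}\qquad v(h(P'))\geq w(h)\ \text{ for all }h\in\mathcal P.
\]
Here $\kappa_i\geq0$ is an integer depending only on $p,n,i$. If $q\geq(n+1)^{i+1}$, it may be replaced by $0$.
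\end{lemma}

\begin{proof}
Put $M_l=((n+1)^l-1)e$, so that $M_{l+1}=ne+(n+1)M_l$. By induction, Lemma \ref{lemfloor} and \eqref{range} give $w_e(V_l)\geq-M_l$ and $w_e(\Omega(V_l))\geq a-M_{l+1}$.

Consider $H=t^{-a_i}J'(\phi(t^{2e}u))\in O[\![u]\!]$. Its coefficient of $u^\alpha$ has valuation at least $e|\alpha|-M_{i+1}$. So $H \bmod t$ is a nonzero polynomial of degree less than $(n+1)^{i+1}$.

The series $\phi(t^{2e}u)$ converges on $O^n$, and every point $P'=\phi(t^{2e}u_0)$ with $u_0\in O^n$ satisfies $v(h(P'))\geq w(h)$. It remains to choose $u_0$ with $v(H(u_0))\leq\kappa_i$.

If $q\geq(n+1)^{i+1}$, then $H \bmod t$ is nonzero at some point of $\F^n$. For each of the finitely many other $q$, consider the set of all series in $O[\![u]\!]$ with a unit coefficient in degree less than $(n+1)^{i+1}$. It is compact in the product topology. A nonzero series cannot vanish on all of $(tO)^n$, so this set is covered by the open sets $\{H: v(H(u_0))\leq\kappa\}$, where $u_0\in(tO)^n$ and $\kappa\geq0$. A finite subcover gives $\kappa_i$.
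\end{proof}

The next lemma is the main estimate. When the numbers $a_l$ are almost stationary, derivatives with respect to $g'$ cost almost nothing, and the Cartier operator divides the loss $a_i-c_i$ by $p$.

\begin{lemma}\label{lemcontract}
Let $\delta\geq0$ be an integer such that $a_i-2\delta\leq b_l\leq a_i$ for $i\leq l\leq i+r$. Then for $0\leq j<p$ and $\omega\in t^jV_i^r\,\Omega_{s_i}(V_i)$,
\[
w(\Car\omega)\geq a_i+\left\lfloor\frac{c_i-a_i-(6r+2)\delta}{p}\right\rfloor .
\]
\end{lemma}

\begin{proof}
In this proof, $\partial_1,\dots,\partial_n$ are the derivations attached to $g'$. Let $\mathcal A_l$ be the $\F[t]$-algebra generated by $V_l$; the valuation $w$ is nonnegative on it. Put $y=t^{-b_i}J'\in V_{i+1}$, so that $0\leq w(y)\leq2\delta$.

For $i\leq l\leq i+r$ and any $\partial\in\{\partial_1,\dots,\partial_n\}$, formula \eqref{cramer} gives
\[
\partial V_l\subset B(V_l)/J'\subset t^{b_l-b_i}y^{-1}V_{l+1}\subset t^{-2\delta}y^{-1}\mathcal A_{l+1}.
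\]
For $l>i$ we have $y\in V_l$, so the Leibniz rule gives
\[
\partial(y^{-\ell}\mathcal A_l)\subset t^{-2\delta}y^{-\ell-2}\mathcal A_{l+1}\qquad(i<l\leq i+r,\ \ell\geq0).
\]
Now $\omega/J'\in t^{c_i-b_i}y^{-1}\mathcal A_{i+1}$. After $r$ derivatives,
\[
\partial^\tau(\omega/J')\in t^{c_i-b_i-2r\delta}\,y^{-2r-1}\mathcal A_{i+r+1}.
\]
This element has valuation at least $c_i-a_i-(6r+2)\delta$. Apply \eqref{change} and Lemma \ref{lemroot} to $g'$.
\end{proof}

\section{Reducing the width}

\begin{definition}
A \textbf{state} is a triple $(V,e,b)$ consisting of a space and two integers, with $e\geq1$. It is \textbf{valid} if $V$ has a chart of width at most $e$ whose level lies in $[b,b+e]$.
\end{definition}

Define the constants
\[
C=48r+24,\qquad L=2nCr,\qquad \kappa=\max_{i\leq L}\kappa_i,\qquad e_0=4p(1+\kappa).
\]

\subsection{Halving}
Let $(V,e,b)$ be a state with $e$ even. Put $\delta=\lfloor e/C\rfloor$ and
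\[
\Gamma=\{\,b-2ne+l(\delta+1):0\leq l\leq(2n+1)C\,\}.
\]
The \textbf{successors} of the state are the triples $(V_i,e/2,b_i)$, where $i\leq L$ and $V_i$ comes from a tower over $V$ with all $b_l,c_l\in\Gamma$ and all $s_l=\infty$. The number of successors is bounded by a constant.

\begin{proposition}\label{prophalf}
If $(V,e,b)$ is valid and $e\geq e_0$ is even, then one of its successors is valid.
\end{proposition}

\begin{proof}
Take a chart that shows validity, with its valuation $w$. Build a tower with $s_l=\infty$ by letting $b_l$ and $c_l$ be the largest elements of $\Gamma$ not exceeding $w(B(V_l))$ and $w(\Omega(V_l))$ respectively. By \eqref{range} and induction, these valuations lie in $[b-2ne,b+e]$. So the tower is defined and admissible, and $b_l,c_l$ are within $\delta$ of these valuations.

The total decrease of the $a_l$ is at most $2ne$, and $\delta+1>e/C$. Hence there is a multiple $i\leq L$ of $r$ with $a_i-a_{i+r}\leq\delta$. Lemma \ref{lemcontract} applies at this index.

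Put $\nu=a_i-w(\Omega(V_i))\geq0$, so that $c_i\geq a_i-\nu-\delta$. The vector space $\Omega(V_i)$ is spanned by $\Omega_0(V_i)$, which has valuation $a_i$, together with the elements $\Car\omega$ of Lemma \ref{lemcontract}. Therefore either $\nu=0$, or
\[
-\nu\geq\frac{-\nu-(6r+3)\delta-(p-1)}{p}.
\]
In both cases $p\nu\leq2(6r+3)\delta+p\leq e/4+p$.

Let $(P',g')$ be the chart of Lemma \ref{lempoint}. Every element of $\Omega(V_i)/J'$ has valuation at least $-\nu-\kappa$ at $P'$. By Lemma \ref{lemtaylor}, the width of this chart is at most
\[
p(\nu+\kappa)\leq e/4+p(1+\kappa)\leq e/2.
\]
Its level lies in $[a_i,a_i+\kappa]\subset[b_i,b_i+\delta+\kappa]\subset[b_i,b_i+e/2]$.
\end{proof}

\subsection{Integral charts}
When $q$ is large, constant width is not enough to find a solution by sampling. We add one more round, in which valuations are guessed exactly. Put $L_0=2ne_0r$.

The \textbf{final spaces} of a state $(V,e_0,b)$ are the $V_i$ with $0\leq i\leq L_0$, taken from all towers over $V$ with $b_l=c_l\in[b-2ne_0,b+e_0]$ and arbitrary $s_l$. By Lemma \ref{lemsize}, they can be listed in polynomial time.

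\begin{proposition}\label{propexact}
If $(V,e_0,b)$ is valid and $q\geq(n+1)^{L_0+1}$, then one of its final spaces has an integral chart.
\end{proposition}

\begin{proof}
Take a chart that shows validity. Build the admissible tower in which $b_l=c_l=a_l$, and $s_l$ is the largest $s\leq\infty$ with $w(\Omega_s(V_l))\geq a_l$. By \eqref{range} there is a multiple $i\leq L_0$ of $r$ with $a_i=a_{i+r}$.

If $s_i$ were finite, Lemma \ref{lemcontract} with $\delta=0$ would give $w(\Omega_{s_i+1}(V_i))\geq a_i$, contrary to the choice of $s_i$. So $w(\Omega(V_i))\geq a_i$. The chart of Lemma \ref{lempoint}, with $\kappa_i$ replaced by $0$, is therefore integral.
\end{proof}

\section{Solutions of the congruences}\label{secSolve}

\subsection{Good residue classes}
Call a residue class of $O^n$ modulo a power of $t$ \textbf{good for $g$} if every point of the class is the value of $g$ at a solution. If $(P,g)$ is a chart of width at most $e$, then $\phi(z)$ converges to a solution for all $z\in t^{e+1}O^n$. So the class of $g(P)$ modulo $t^{e+1}$ is good.

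We use the following estimate \cite[Theorem 7.1]{CM}. If $Y$ is a geometrically irreducible affine variety over $\F_q$ of dimension $n$ and degree at most $\Delta$, and $q>2(n+1)\Delta^2$, then
\begin{equation}\label{langweil}
\bigl|\#Y(\F_q)-q^n\bigr|\leq\Delta^2q^{n-1/2}+5\Delta^{13/3}q^{n-1}.
\end{equation}

\begin{lemma}\label{lemdensity}
Let $(P,g)$ be an integral chart for $V$, and let $\Omega(V)$ have size at most $D$. If $q\geq100(n+1)D^{5n}$, then at least $q^n/(2D^n)$ classes modulo $t$ are good for $g$.
\end{lemma}

\begin{proof}
Put $J=J(g)$. For $h\in\Omega(V)/J$, let $\bar h\in\F[\![u]\!]$ be the reduction of $h\circ\phi$, which exists by Lemma \ref{lemtaylor}. Let $\mathcal R$ be the $\F$-algebra generated by all $\bar h$, and embed $Y=\operatorname{Spec}\mathcal R$ in affine space by a basis of their span. Since $\mathcal R\otimes\overline\F\subset\overline\F[\![u]\!]$, the variety $Y$ is geometrically irreducible.

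A polynomial of degree at most $\ell$ in the generators is the reduction of some $\omega/J^\ell$ with $\deg_x\omega\leq\ell D$. Series whose reductions are independent over $\F$ are independent over $K$. So the affine Hilbert function of $Y$ is at most $\binom{\ell D+n}{n}$. As $\mathcal R$ contains $u_1,\dots,u_n$, the variety $Y$ has dimension $n$ and degree at most $D^n$. By \eqref{langweil}, $\#Y(\F)\geq q^n/2$.

Let $z\in tO^n$. The series $h(\phi(u+z))$ also reduces to $\bar h$. Hence \eqref{expandQ} gives, in the ring $\F[\![u]\!][\![t]\!]$,
\begin{equation}\label{coeffs}
h(\phi(u+z))\equiv\sum t^j(g(P)+z+u)^\beta\,\bar h_{j\beta}^{\,Q}\pmod{t^Q}.
\end{equation}
This holds for every $Q$, so $h(\phi(u+z))\in\mathcal R[\![t]\!]$.

A point $\chi\in Y(\F)$ defines a homomorphism $\mathcal R[\![t]\!]\to O$ of $O$-algebras. Put $P'=\chi(\phi(u+z))$. Taking $h=t^{-N}F_j$ shows that $P'$ is a solution, and taking $h=g_i$ shows that $g(P')=g(P)+z+\chi(u)$. Thus the class of $g(P)+\chi(u)$ modulo $t$ is good.

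Finally, reducing \eqref{coeffs} modulo $t$ with $Q=p$ shows that $\mathcal R$ is generated over $\F[u]$ by $p$-th powers. So the map $u:Y\to\mathbb A^n$ is unramified and has finite fibres. These fibres are linear sections of $Y$, so each has at most $D^n$ points.
\end{proof}

\subsection{Recovering a solution}
\begin{lemma}\label{leminvert}
Given $g_1,\dots,g_n\in\mathcal P$ of size at most $D$, one can compute in polynomial time a nonzero $\theta\in\F[t][z_1,\dots,z_n]$ with the following property. Given $c\in\F[t]^n$ with $\theta(c)\neq0$, one can compute in polynomial time a list that contains $P \bmod t^N$ for every $P\in O^n$ with $g(P)=c$.
\end{lemma}

\begin{proof}
Fix $i$. The $M^{n+2}$ products $t^jg^\beta x_i^l$ with all exponents in $[0,M)$ lie in a vector space of dimension $O((DM)^{n+1})$. For a suitable $M=O(D^{n+1})$, linear algebra therefore gives a nonzero $R_i\in\F[t][z,y]$ with $R_i(g,x_i)=0$. Let $\theta$ be the product of the leading coefficients of the $R_i$ with respect to $y$.

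If $g(P)=c$ and $\theta(c)\neq0$, then $P_i$ is a root of the nonzero polynomial $R=R_i(c,y)$. Candidates for $P_i \bmod t^N$ are found as in \cite{RR}: divide $R$ by the largest possible power of $t$, and for each root $\gamma\in\F$ of its reduction continue with $R(\gamma+ty)$. The next reduction has degree at most the multiplicity of $\gamma$, so there are at most $M$ branches at each depth. We combine the candidates for the $n$ coordinates in all possible ways.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
\textbf{Step 1, the list of spaces.}
Let $\ell\geq0$ be minimal with $2^\ell e_0\geq N$. Start from the state $(V^{\mathrm{in}},2^\ell e_0,0)$ and pass to all successors $\ell$ times. Then list the final spaces of all the resulting states.

All integers $b,b_l,c_l$ that occur are $O(N)$, because the values of $e$ form a geometric progression. By Lemma \ref{lemsize}, one step of a tower changes a size bound $D$ to at most $(n+1)D+O(N)$. Each branch has $O(\log N)$ such steps, and each halving multiplies the number of states by at most a constant. So the list is computed in polynomial time. Let $D$ be a polynomial bound for the sizes of all $\Omega(V)$ with $V$ in the list.

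\textbf{Step 2, sampling.}
For every $V$ in the list and every $n$-tuple $g$ of its basis elements, compute $\theta$ as in Lemma \ref{leminvert}. Choose the coordinates of $c\in\F[t]^n$ uniformly among polynomials of degree at most $e_0+\lceil\log_q(2\deg_z\theta+2)\rceil$. If $\theta(c)\neq0$, test all the candidates given by the lemma. By the Schwartz--Zippel lemma, $\theta(c)\neq0$ with probability at least $1/2$, even conditionally on the class of $c$ modulo $t^{e_0+1}$.

\textbf{Step 3, the probability of success.}
Suppose that there is a solution $P$. The chart $(P,x)$ shows that the initial state is valid. By Proposition \ref{prophalf} we reach a valid state $(V,e_0,b)$, and $V$ is in the list. Put
\[
q_0=\max\bigl((n+1)^{L_0+1},\ 100(n+1)D^{5n}\bigr).
\]
If $q<q_0$, some $g$ has a good class modulo $t^{e_0+1}$, and $c$ lies in it with probability at least $q_0^{-n(e_0+1)}$. If $q\geq q_0$, then by Proposition \ref{propexact} and Lemma \ref{lemdensity} there is a $g$ for which $c$ lies in a good class with probability at least $1/(2D^n)$.

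In either case Step 2 finds a solution with probability at least the inverse of a polynomial. Polynomially many repetitions finish the proof.
\end{proof}

\section{Factoring over a fixed finite ring}

\subsection{Layers and Witt vectors}
Let $\W_k$ denote Witt vectors of length $k$, and let $[y]$ be the Teichm\"uller lift of $y$. In particular $\W_k(\F_p)=\Z/p^k$.

\begin{proposition}\label{propwitt}
Fix $p$ and $k$. Consider a system of polynomial equations over $\W_k(\F)[t]$ with a bounded number of unknowns and bounded degree in them. Suppose it has an exact solution in $\W_k(\F)[t]$. Then a solution modulo $t^N$ can be found with probability at least $1/2$, in time polynomial in $N$ and the input length.
\end{proposition}

\begin{proof}
Put $Q=p^{k-1}$. Every element of $\F[t]$ has the form $\sum_{l<Q}t^ly_l^Q$. Applying this to each layer of the filtration by powers of $p$, we write each unknown as
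\[
X=\sum_{i<k}\sum_{l<Q}p^it^l\,\tilde y_{il}^{\,Q},
\]
where $\tilde y_{il}$ is a lift of $y_{il}\in\F[t]$.

Let $\iota:\W_k(\F)[t]\to\W_k(\F[t])$ be the $\W_k(\F)$-algebra map with $t\mapsto[t]$. The kernel $I$ of $\W_k(\F[t])\to\F[t]$ contains $p$ and satisfies $I^k=0$. Since $\iota(\tilde y)\equiv[y]\pmod I$, it follows that $\iota(\tilde y^Q)=[y]^Q$. So, for each equation $\Phi=0$ of the system, the Witt components of $\iota(\Phi(X))$ are explicit polynomials of bounded degree in the $y_{il}$ over $\F[t]$. They have a common zero. We use Theorem \ref{thmC} to find one modulo $t^{QN}$.

For the corresponding $X$, suppose that $\Phi(X)=t^jh$ with $h(0)\neq0$. If $h_0,\dots,h_{k-1}$ are the Witt components of $\iota(h)$, then those of $\iota(\Phi(X))$ are $t^{jp^i}h_i$. Some $h_i(0)$ is nonzero, because these are the components of $h(0)$. Hence $jp^i\geq QN$, and $j\geq N$.
\end{proof}

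\subsection{Reduction to one point}
The following reduction is standard.

\begin{lemma}\label{lemlocal}
Let $A$ be a finite local ring and let $f\in A[x]$ be monic. Let $\varphi$ be an irreducible factor of multiplicity $d$ of the reduction $\bar f$, and let $\tilde\varphi$ be a monic lift of $\varphi$. Put $A'=A[\zeta]/(\tilde\varphi(\zeta))$ and $t=x-\zeta$. Let $f_0\in A'[t]$ be the monic Hensel factor of $f$ that reduces to $t^d$. Then the norm from $A'[x]$ to $A[x]$ maps the monic divisors of $f_0$ of degree $j$ onto the monic divisors of $f$ that reduce to $\varphi^j$.
\end{lemma}

\begin{proof}
The extension $A'/A$ is Galois, and the conjugates of $\zeta$ have distinct reductions. So the conjugates of $f_0$ are pairwise coprime Hensel factors of $f$, and the norm of a divisor of $f_0$ divides $f$. Conversely, by uniqueness of Hensel factors, a divisor that reduces to $\varphi^j$ is the norm of its own Hensel factor at $\zeta$, and that factor divides $f_0$.
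\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The ring $A$ is a product of local rings, which can be treated separately. So let $A$ be local, with residue field $\F_0$ and maximal ideal $\mathfrak m=(\pi_1,\dots,\pi_s)$, where $\mathfrak m^k=0$. Factor $\bar f$.

The monic divisors of $f$ are the products of monic divisors of its Hensel factors. Once we know, for each $\varphi$, which powers of $\varphi$ lift to divisors, dynamic programming on the degrees finishes the task. By Lemma \ref{lemlocal}, it remains to find a monic divisor of $f_0$ of a given degree $j\leq d$.

Consider the equation
\begin{equation}\label{factoreq}
(t^j+\pi_1G_1+\dots+\pi_sG_s)\,H=f_0
\end{equation}
in unknowns $G_i,H\in A'[t]$. It has an exact solution if the divisor exists.

The ring $A$ is an algebra over $\W_k(\F_0)$, and as a module it is a direct sum of cyclic modules. Choose $\tilde\varphi$ over $\W_k(\F_0)$, so that $A'=A\otimes_{\W_k(\F_0)}\W_k(\F)$, where $\F$ is the residue field of $A'$. Write \eqref{factoreq} in coordinates for the cyclic decomposition, multiplying an equation modulo $p^i$ by $p^{k-i}$. This gives a system to which Proposition \ref{propwitt} applies. We obtain a solution of \eqref{factoreq} modulo $t^{dk}$.

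By Hensel's lemma, the first factor in \eqref{factoreq} is a unit times a monic polynomial $g$ with $\bar g=t^j$. Modulo $g$, the element $t^j$ lies in the ideal generated by $\mathfrak m$, so $t^{jk}\equiv0$. Hence $g$ divides $t^{dk}$, and therefore divides $f_0$.
\end{proof}

\section{Factoring modulo $p^k$}

Theorem \ref{thmB} covers the finitely many primes $p\leq k$. We now treat $p>k$, with notation independent of the earlier sections. Let $W$ be the ring of Witt vectors of a finite field $\F$, and let $\mu_0$ be the Gauss valuation of $W[1/p][x]$, with $\mu_0(p)=1$.

\subsection{Types and residual polynomials}
Fix a degree $d\geq2$. A \textbf{type} consists of an inductive valuation $\mu\geq\mu_0$ in the sense of Mac Lane and a key polynomial $\phi$ for $\mu$ of degree $d/a$, where $a$ is an integer. Then $L=W[1/p][x]/(\phi)$ is a field, and $\mu$ agrees with the valuation of $L$ on polynomials of degree less than $\deg\phi$. Let $\kappa$ be the residue field of $L$.

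For a monic $F\in W[x]$ of degree $d$, write $F=\sum_{i\leq a}F_i\phi^i$ with $\deg F_i<\deg\phi$, so that $F_a=1$. Put
\[
\lambda(F)=\min_{i<a}\frac{\mu(F_i)}{a-i}.
\]
We say that $F$ \textbf{belongs to the type} if $\lambda(F)>\mu(\phi)$.

Given a rational $\lambda>\mu(\phi)$, let $e\geq1$ be minimal such that some $\varpi\in L$ has valuation $e\lambda$. If $\lambda(F)\geq\lambda$, the \textbf{residual polynomial} of $F$ is
\[
R_\lambda(F)=\sum_{0\leq j\leq a/e}\overline{F_{a-ej}/\varpi^j}\;Y^{\lfloor a/e\rfloor-j}\in\kappa[Y].
\]
It is monic, and it is a power of $Y$ exactly when $\lambda(F)>\lambda$. We need the following facts from \cite{ML,GMN,FGMN}.

\begin{enumerate}
\item[(M1)] Let $F$ belong to the type, with $\lambda(F)=\lambda<\infty$. If $F$ is irreducible over $W$, then $e\mid a$ and $R_\lambda(F)=\psi^b$ for a monic irreducible $\psi\neq Y$. If these two conditions hold with $b=1$, then $F$ is irreducible.
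\item[(M2)] If the two conditions of (M1) hold, then $F$ belongs to a type $(\mu',\phi')$ which is constructed from $\mu,\phi,\lambda,\psi$ alone. It satisfies
\[
a'=b,\qquad[\kappa':\kappa]=\deg\psi,\qquad\mu'(\phi')=e\lambda\deg\psi .
\]
We call it a \textbf{child} of $(\mu,\phi)$.
\item[(M3)] If $\deg G<\deg\phi$, then $\mu(G)\leq\mu_0(G)+\mu(\phi)$.
\end{enumerate}
Valuations, residual polynomials and children are computed in polynomial time in the Montes algorithm \cite{BNS}. The products of the earlier key polynomials give explicit $W$-bases of the modules $\{G:\deg G<\deg\phi,\ \mu(G)\geq\gamma\}$.

We also use two randomized polynomial time algorithms. The first factors polynomials over $W$ to a given precision \cite{CG}. The second finds an $\F$-rational solution of a system of bounded degree in a bounded number of unknowns, if there is one \cite{HW}; see also \cite{CDS}.

\begin{lemma}\label{lempowers}
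Let $U$ be an $\F$-affine space of monic polynomials of degree $c$ over $\kappa$, where $c[\kappa:\F]<k<p$. Suppose that every member of $U$ is a power of an irreducible polynomial.
\begin{enumerate}
\item At most $k^k$ members of $U$ are reducible.
\item If $c\geq2$, at most one member has the form $(Y-\gamma)^c$ with $\gamma\in\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b\geq2$ divide $c$. The condition $\psi^b\in U$ on a monic $\psi$ of degree $c/b$ is a system over $\F$ of degree at most $b$ in fewer than $k$ unknowns. Let $\eta$ be a tangent vector to its solution scheme at an irreducible $\psi$. Then $\deg\eta<\deg\psi$, and $\psi^{b-1}(\psi+b\eta)\in U$. As $p\nmid b$, this is a power of an irreducible only if $\eta=0$. So $\psi$ is an isolated solution. By B\'ezout's inequality there are at most $b^{k-1}$ of these. Now sum over $b$.

(2) Suppose that $\gamma_1\neq\gamma_2$ both occur. Since $c<p-1$, there is $s\in\F_p^\times$ with $s^c\neq1$. The polynomial
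\[
\frac{(Y-\gamma_1)^c-s^c(Y-\gamma_2)^c}{1-s^c}
\]
lies in $U$ and has the simple root $(\gamma_1-s\gamma_2)/(1-s)$. This contradicts the hypothesis.
\end{proof}

\subsection{The tree of types}
\begin{proposition}\label{proptame}
Fix $k$ and let $p>k$. Given a monic $f\in\W_k(\F)[x]$ with $f\equiv x^d\pmod p$, one can find a nontrivial monic factor with probability at least $1/2$, if there is one, in time polynomial in $d$ and $\log|\F|$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the set of monic lifts of $f$ to $W[x]$ of degree $d$. Then $f$ is reducible if and only if some member of $\mathcal F$ is. We explore a tree of types with $a\geq2$, with root $(\mu_0,x)$, to which all members of $\mathcal F$ belong. At each type we either find a factor of $f$, or list children such that every reducible member belonging to the type belongs to one of them. As soon as a reducible member is found, we factor it over $W$ and stop.

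\textbf{Step 1, the slopes.}
At each type, first test whether $\phi$ divides $f$ modulo $p^k$. If not, then $\mu_0(F_0)<k$ for all $F\in\mathcal F$. For $F$ belonging to the type, (M3) gives
\[
a\lambda(F)\leq\mu(F_0)<k+\mu(\phi)<k+\lambda(F),
\]
so $\lambda(F)<k$. The denominator of $\lambda(F)$ is at most $d$. Thus there are at most $kd^2$ slopes $\lambda\in(\mu(\phi),k)$ to consider.

\textbf{Step 2, the root.}
Here $m=\mu_0(F_0)<k$ is independent of $F\in\mathcal F$. So are $\lambda(F)$ and its residual polynomial, because they involve only the leading digits of coefficients of valuation at most $m$. If the conditions of (M1) fail, any lift of $f$ is reducible. Otherwise there is a single child, and it has $a[\kappa:\F]=\gcd(m,d)<k$. If this child has $a=1$, then $f$ is irreducible. By (M2), the inequality $a[\kappa:\F]<k$ persists at all descendants.

\textbf{Step 3, the other types.}
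For each slope $\lambda$, the set $\{F\in\mathcal F:\lambda(F)\geq\lambda\}$ is empty or a coset of a $W$-module. Its image $U_\lambda$ under $R_\lambda$ is then empty or an $\F$-affine space. Since $a\lambda<k^2$, linear algebra modulo $p^{k^2}$ computes $U_\lambda$, and a preimage of any member.

If $e\nmid a$, then by (M1) any member other than a power of $Y$ gives a reducible $F$. If $e\mid a$, we search $U_\lambda$ for a product of two coprime nonconstant monic polynomials, which again gives a reducible $F$. This is a system over $\F$ whose degree and number of unknowns are bounded in terms of $k$.

If there is no such product, Lemma \ref{lempowers} applies. We list the at most $k^k$ members $\psi^b$ with $b\geq2$, by solving further systems of bounded size that exclude the members already found. For each of them with irreducible $\psi\neq Y$, we form the child of (M2). By (M1), no reducible $F$ is lost.

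\textbf{Step 4, the size of the tree.}
A child with the same $a$ as its parent has $e=1$ and $\psi=Y-\gamma$ with $\gamma\neq0$. By Lemma \ref{lempowers}(2), it is the only such child for its slope $\lambda$, and $Y^a\notin U_\lambda$. The latter means that no member of $\mathcal F$ has a larger slope. So each type has at most one child with the same $a$.

Along a chain of such children, $\mu(\phi)$ increases strictly through the slopes of Step 1, so the chain has length at most $kd^2$. Each type has at most $k^{k+1}d^2$ other children, and they satisfy $a'\leq a/2$. Since $a<k$ below the root, the tree has at most $(k^{k}d)^{O(1+\log k)}$ types. We repeat each randomized subroutine often enough that the total probability of error is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
It suffices to find a nontrivial factor whenever there is one, with error probability at most $1/(4\deg f)$, and then to continue with the two factors.

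If $p\leq k$, then $\Z/p^k$ is one of finitely many rings, and we apply Theorem \ref{thmB} for each degree $0<j<\deg f$.

If $p>k$, factor $f$ modulo $p$. If it has two distinct irreducible factors, Hensel's lemma splits $f$. Otherwise $\bar f=\varphi^d$. For $d=1$ the polynomial $f$ is irreducible. For $d\geq2$, Lemma \ref{lemlocal} reduces the problem to Proposition \ref{proptame}, with $\F=\F_p[x]/(\varphi)$.
\end{proof}

\end{document}
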